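# Numerical evaluation of loop integrals in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm, with a proven error bound, for the coefficients of the $\epsilon$-expansion of dimensionally regulated loop integrals. It accepts non-planar graphs, massive propagators and tensor numerators, and it works in physical regions away from Landau singularities. For graphs with bounded treewidth and a bounded number of legs, the cost is polynomial in the number of loops, the number of digits and two condition numbers. We bound both condition numbers for several infinite families. In particular, the infrared divergent $L$-loop ladder box, with on-shell or off-shell legs, can be computed to $D$ digits in the scattering region in time polynomial in $L$ and $D$. The same holds at bounded treewidth for massless form factors, for planar massless decay integrals, and for self-energies with arbitrary masses away from their thresholds.

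## I. Introduction

Precise predictions for colliders require integrals with many loops and several scales. Such integrals are divergent, and they are needed in kinematic regions where their integrands are singular inside the domain of integration. Several general methods now overcome both difficulties. Their reach is limited by the growth of their cost with the loop order.

Anastasiou and Daleo [1] turned the Mellin-Barnes technique of Smirnov and Tausk [2] into a numerical method; see also Czakon [3]. They extract the poles in $\epsilon$ by taking residues and integrate the remainder along straight contours. In this way they reached the three-loop box with one off-shell leg in physical regions. They gave no bound on the cost, and they left open the case of massive propagators outside the Euclidean region, where the integrands decay slowly. Later work improved the convergence by deforming and shifting the contours [4].

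Sector decomposition [5] with contour deformation [6] treats masses and thresholds and has been fully automated [7]. Auxiliary mass flow [8] reaches very high precision once the reduction identities have been solved. Tropical sampling [9] reaches high loop orders for convergent integrals, but its preprocessing is exponential in the number of edges and its sampling cost is exponential in the number of digits. A quadrature rule with proven stretched exponential convergence was obtained recently for Euclidean one-loop integrals [10]. Borinsky, who found a polynomial-time sampler for sums over graphs, notes that all known algorithms for individual integrals are exponential [11].

The ladder boxes illustrate the situation. In four dimensions, with all legs off-shell, they are known in closed form [12]. In the divergent on-shell case the finite part has recently been computed at five loops, and only leading poles are known beyond that order [13].

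In this paper we remove the exponential growth for graphs which can be assembled from pieces that touch in a bounded number of vertices. The method rests on two observations. First, the graph polynomials then obey a recursion with a bounded number of components and non-negative coefficients. This allows a convergent parametric integral to be evaluated at a cost polynomial in the number of loops and digits. Second, analytic continuation from such integrals to $\epsilon=0$ and to physical kinematics loses only polynomially many digits. It can therefore be done by extrapolation. The algorithm generates no residues, sectors or reduction identities. Sectors and a deformed contour appear only in the proof of the error bound.

Several ingredients are known. Brown and Panzer used narrow graphs and recursions for forest polynomials in analytic integration [14]. Recursions for graph polynomials at bounded treewidth are standard [15], and treewidth has been exploited for lattice sums [16]. Numerical continuation from convergent dimensions was proposed by Caravaglios [17], and $\epsilon$-expansions are fitted to numerical samples in [8]. Our interpolation step is the one used in fast multipole methods [18], and our sectors are those of [19]. To our knowledge, the polynomial bound for dimensionally regulated integrals is new, in Euclidean as well as physical regions. It is a complexity bound with a large exponent, and we report no implementation.

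Section II sets up the representation and states the main theorem. Section III treats the analytic continuation, Section IV the tensor integrals, and Section V the numerical integration. Section VI applies the theorem to families with any number of loops.

## II. Positive representations

Consider a connected graph with $n$ edges and $L$ loops. Edges with coinciding endpoints factor off, so we exclude them, and then $L+1\le n$. External momenta enter at a set $W$ of $N\ge1$ vertices. We put $\beta=d/2$ and $x_e=e^{X_e}$, and use the representation of Lee and Pomeransky [20]:

$$
I=\int\prod_{l=1}^L\frac{d^dk_l}{i\pi^{d/2}}\prod_e\frac1{(m_e^2-q_e^2-i0)^{\nu_e}}
=\frac{\Gamma(\beta)\,J}{\Gamma\big((L+1)\beta-\sum_e\nu_e\big)\prod_e\Gamma(\nu_e)},
\qquad
J=\int_{\mathbb R^n}dX\,x^\nu\,(G-i0)^{-\beta}. \tag{1}
$$

Here $G=U+F$ is the sum of the Symanzik polynomials,

$$
G=\sum_T x^{\bar T}\Big(1+\sum_{e\notin T}m_e^2x_e\Big)+\sum_Y(\mu_Y-P_Y^2)\,x^{\bar Y}. \tag{2}
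$$

The sums run over spanning trees $T$ and spanning two-forests $Y$, and $x^{\bar Y}=\prod_{e\notin Y}x_e$. The momentum $P_Y$ flows between the two trees of $Y$, and $\mu_Y$ is the sum of $m_e^2$ over the edges joining them.

We take the $m_e^2\ge0$ and the invariants to be rational, and choose units in which they are integers of at most $B$ bits. Fix an integer $\sigma\ge0$, also of at most $B$ bits, and write

$$
\mu-P^2=(\mu-\sigma)_++\big[\min(\mu,\sigma)-P^2\big],\qquad (z)_+=\max(z,0).
$$

Collect the terms with negative brackets into $-G_-$, and all others into $G_+$. Then

$$
G=G_+-G_-=\sum_a\gamma_ax^a,\qquad \hat G=G_++G_-=\sum_a\hat\gamma_ax^a,\qquad|\gamma_a|\le\hat\gamma_a .
$$

The simplest choice is $\sigma=0$. If $\sigma\ge\max P_Y^2$, then $\hat\gamma_a=|\gamma_a|$, which is the appropriate choice for massive on-shell legs.

We implement the causal prescription by giving every coefficient a negative imaginary part:

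$$
G_\zeta=G-\zeta\hat G,\qquad J(\zeta)=\int dX\,x^\nu G_\zeta^{-\beta},\qquad {\rm Im}\,\zeta>0 . \tag{3}
$$

As usual, the limit $\zeta\to0$ is taken for values of $(\nu,\beta)$ where the integral converges, and the result is continued meromorphically.

As an example, take the massless on-shell ladder, for which $F=-s\Phi_s-t\Phi_t$. We build it from left to right, starting at legs 1 and 2. Besides $U,\Phi_s,\Phi_t$ we keep three forest polynomials $\Psi_1,\Psi_2,\Psi_3$. In these, legs 1 and 2 lie in one tree, while the lower, the upper, or both of the right-hand vertices lie in trees of their own. Initially $\Phi_t=1$ and the other five vanish. A new edge with parameter $x$ acts as follows:

$$
\begin{aligned}
\text{rung:}\quad&(U,\Phi_s,\Phi_t,\Psi_i)\to(xU+\Phi_t+\Psi_1+\Psi_2,\;x\Phi_s+\Psi_3,\;x\Phi_t,\;x\Psi_i),\\
\text{upper rail:}\quad&\Psi_2\to\Psi_2+xU,\qquad\Psi_3\to\Psi_3+x(\Psi_1+\Phi_s),\\
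\text{lower rail:}\quad&\Psi_1\to\Psi_1+xU,\qquad\Psi_3\to\Psi_3+x(\Psi_2+\Phi_s).
\end{aligned} \tag{4}
$$

Six components suffice at every loop order, and no subtraction occurs.

In general, a *positive recursion of width $w$* is a rooted binary tree whose leaves are the edges, with a vector $v_\alpha$ of at most $w$ polynomials at each node $\alpha$. At the leaf $e$ the entries are polynomials of degree at most two in $x_e$. At any other node they are bilinear in the vectors of the two children. The polynomials $G_\pm$ are linear forms in the vector at the root. All coefficients are non-negative integers of $O(B)$ bits, and entries which vanish identically are deleted.

Given such a tree, let $E_\alpha$ be the set of edges below $\alpha$. Let $k$ be the largest number of vertices shared by any $E_\alpha$ and its complement. A family of graphs has trees with bounded $k$ exactly when its treewidth is bounded, and the trees can then be found in linear time [21].

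Let $r$ be the number of values of $\min(\mu,\sigma)$ as $\mu$ runs over the sums of $m_e^2$ over sets of edges. For $\sigma=0$ we have $r=1$. For fixed $\sigma$ and a fixed list of particle masses, $r$ is bounded independently of the graph.

**Lemma 1.** There is a positive recursion of width $w\le 6r\,[2(k+N)]^{k+N}$.

*Proof.* Let $Z_\alpha$ consist of those vertices of $E_\alpha$ which are shared with the complement or lie in $W$. A configuration at $\alpha$ is a forest $Y\subset E_\alpha$ on the vertices of $E_\alpha$, with each tree coloured white or black. One fixed vertex of $W$ is always white. A tree that misses $Z_\alpha$ cannot grow later, so we allow at most one such tree and require it to be black. Let $\mu$ be the sum of $m_e^2$ over the edges of $E_\alpha$ whose ends have different colours.

The type of a configuration records the colours on $Z_\alpha$, the partition of $Z_\alpha$ into trees, the number of trees missing $Z_\alpha$, and $\bar\mu=\min(\mu,\sigma)$. There are at most $2r[2(k+N)]^{k+N}$ types. For each type we keep three sums over its configurations:

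$$
\sum x^{\bar Y},\qquad\sum x^{\bar Y}(\mu-\sigma)_+,\qquad\sum x^{\bar Y}\sum_{e\in E_\alpha\setminus Y}m_e^2x_e ,
$$

where the complement $\bar Y$ is taken in $E_\alpha$.

The children $\alpha',\alpha''$ of a node share only vertices of $Z_{\alpha'}\cap Z_{\alpha''}$. The types of two configurations therefore decide whether their union is a configuration, and they fix its type. The monomials multiply and the sums of $m_e^2x_e$ add. Moreover,

$$
(\mu'+\mu''-\sigma)_+=(\mu'-\sigma)_++(\mu''-\sigma)_++(\bar\mu'+\bar\mu''-\sigma)_+ .
$$

Hence the recursion is bilinear with non-negative coefficients.

At the root we select the types with one white tree and at most one black tree. Each term of (2) occurs once, and the type determines $P_Y^2$ and $\bar\mu$. This gives $G_\pm$. ∎

Two more quantities enter the cost. The first describes the endpoint singularities. Let $\mathcal P$ be the Newton polytope of $\hat G$. If its dimension is less than $n$, the integral is scaleless and is set to zero. Otherwise we write its facets as $\ell\cdot a\ge b_\ell$, with primitive integer vectors $\ell$. We let $H$ be a bound on all the entries $|\ell_e|$.

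The second measures the distance from Landau singularities. Define

$$
g=G/\hat G,\qquad u_e=x_e\partial_eG/\hat G ,
$$

and let $0<\kappa\le1$ be a number such that

$$
\max(|g|,\|u\|)\ge\kappa\quad\text{for all }x\in\mathbb R_{>0}^n, \tag{5}
$$

where $\|\cdot\|$ is the Euclidean norm. If $G_-=0$ we can take $\kappa=1$.

We seek the expansion $I=\sum_jc_j\epsilon^j$ at $d=4-2\epsilon$ and integer powers $\nu=\nu^0$. We assume that $\epsilon$ regulates the integral, meaning that $I$ is holomorphic at $(\nu^0,2-\epsilon)$ for small $\epsilon\neq0$. If it is not, the algorithm returns the finite part with respect to the analytic regulator $\tau$ of Eq. (11).

**Theorem.** Suppose that a positive recursion of width $w$ and the bounds $H$ and $\kappa$ are given. Put

$$
S=n+w+B+H+\kappa^{-1}+\max_e|\nu^0_e|+|j|+D .
$$

Then $c_j$ can be computed deterministically, with absolute error at most $10^{-D}$, in $S^{O(w)}$ operations on numbers with $S^{O(1)}$ digits. The implied constants are absolute.

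Sections III and V contain the proof. We call a quantity *polynomial* if its modulus is at most $S^{O(1)}$, and *moderate* if its modulus is at most $\exp(S^{O(1)})$. The letter $M$ denotes a moderate bound which may change from line to line. A moderate amplification of errors costs only polynomially many digits.

## III. Analytic continuation

We first bound $J$ in a domain which contains both the physical point and a region of convergence. We then use the bound to extrapolate.

### A. The region of convergence

Triangulate the normal fan of $\mathcal P$ without adding rays. There are at most $(2H+1)^{n^2}$ cones, which is a moderate number. The rays $\ell_1,\dots,\ell_n$ of a cone belong to facets with a common vertex $\bar a$. In the corresponding sector we put $X=\sum_i\ell_i\log t_i$, with $0<t_i\le1$. Then

$$
\hat G=x^{\bar a}\hat g(t),\qquad
\hat g=\sum_a\hat\gamma_a\prod_it_i^{\ell_i\cdot a-b_{\ell_i}},\qquad
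x^{\nu-\beta\bar a}=\prod_it_i^{\lambda_{\ell_i}},\qquad
\lambda_\ell=\ell\cdot\nu-\beta b_\ell . \tag{6}
$$

The exponents in $\hat g$ are integers between $0$ and $2nH$, and $1\le\hat g\le M$ on the closed unit cube. Also $\sum_e|X_e|\le nH\sum_i|\log t_i|$. For polynomial $\nu$ and $\beta$ with all ${\rm Re}\,\lambda_\ell\ge1$, it follows that

$$
|x^\nu\hat G^{-\beta}|\le M\exp\Big(-\sum_e\frac{|X_e|}{nH}\Big). \tag{7}
$$

The sectors also explain condition (5). The functions $g$ and $u$ extend continuously to the closed cubes. Where some $t_i$ vanish, they reduce to the same functions for a face of $\mathcal P$, at a positive point, and all such face values occur as limits. By compactness, a positive $\kappa$ exists exactly when no face polynomial of $G$ vanishes together with its gradient at a positive point.

Since $U$ and $F$ are homogeneous of different degrees, this vanishing can occur only on faces without monomials of $U$. For $\hat\gamma_a=|\gamma_a|$, the excluded kinematic points are therefore those where the Landau equations on a face of $F$ have a positive solution. Ultraviolet, soft and collinear endpoint divergences are allowed.

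### B. The physical region

**Lemma 2.** In the region of convergence, $J(\zeta)$ extends holomorphically to $|\zeta|\le\rho=\kappa^2/(20n^2)$.

*Proof.* We deform the contour along the gradient, as in [6]. Put $Z=X-i\theta u(X)$ with $0\le\theta\le\theta_0=1/(2n^2)$, and define

$$
z_\zeta=\frac{G_\zeta(e^Z)}{\hat G(e^X)}=\sum_a\Big(\frac{\gamma_a}{\hat\gamma_a}-\zeta\Big)\pi_a\,e^{-i\theta a\cdot u},\qquad\pi_a=\frac{\hat\gamma_ax^a}{\hat G}. \tag{8}
$$

The $\pi_a$ are positive and sum to one. Since $\|a\|\le n$, we have $\|u\|\le n$ and $|\theta\,a\cdot u|\le\frac12$. Expanding the exponential gives

$$
\big|z_0-g+i\theta\|u\|^2\big|\le\tfrac12\theta^2n^2\|u\|^2\le\tfrac14\theta\|u\|^2 .
$$

Let $\psi(z)=|{\rm Re}\,z|-{\rm Im}\,z$, which has Lipschitz constant $\sqrt2$. On the set $\psi>0$, the power $z^{-\beta}$ with $-3\pi/2<\arg z<\pi/2$ is holomorphic, and $|z|\ge\psi(z)/\sqrt2$. By (5),

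$$
\psi(z_0)\ge|g|+\big(1-\tfrac{\sqrt2}4\big)\theta\|u\|^2\ge0.6\,\theta\kappa^2 . \tag{9}
$$

For $\zeta=i\eta$ with $\eta>0$, the additional term in (8) increases $\psi$ by at least $\eta(\cos\frac12-\sin\frac12)>\eta/3$. Thus no singularity is met as $\theta$ goes from $0$ to $\theta_0$. The derivatives of $u$ are bounded and the integrand decays exponentially, so there is no contribution from infinity. Cauchy's theorem gives

$$
J(\zeta)=\int dX\,x^\nu\hat G^{-\beta}\Big[\det\Big(1-i\theta_0\frac{\partial u}{\partial X}\Big)e^{-i\theta_0\nu\cdot u}\,z_\zeta^{-\beta}\Big], \tag{10}
$$

with $z_\zeta$ taken at $\theta=\theta_0$.

For every $|\zeta|\le\rho$, Eqs. (8) and (9) give $\psi(z_\zeta)\ge6\rho-\sqrt2\rho>4\rho$. Hence (10) is holomorphic on this disc. By the identity theorem it agrees with (3) on the upper half of the disc. ∎

### C. The poles

Choose affinely independent exponents $a_0,\dots,a_n$ of $\hat G$. They can be found in polynomial time, because evaluating the recursion with $(\max,+)$ in place of $(+,\times)$ maximizes any linear form over $\mathcal P$. At each step we maximize and minimize a non-zero form which is constant on the exponents already chosen. This produces a new independent exponent or shows that the integral is scaleless.

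We restrict the parameters to the plane

$$
\nu=\nu^0+\tau\sum_{i=0}^na_i,\qquad\beta=2-\epsilon+(n+1)\tau . \tag{11}
$$

Then $\lambda_\ell=n_0+n_1\epsilon+n_2\tau$, with integers

$$
n_0=\ell\cdot\nu^0-2b_\ell,\qquad n_1=b_\ell,\qquad n_2=\sum_i(\ell\cdot a_i-b_\ell).
$$

All three have modulus at most $A=nH(\max_e|\nu_e^0|+2n+2)$. Moreover $n_2\ge1$, since no facet contains all the $a_i$. Thus ${\rm Re}\,\lambda_\ell\ge1$ whenever $|\epsilon|\le1$ and ${\rm Re}\,\tau\ge3A$.

There may be exponentially many facets, but they give only polynomially many distinct forms $\lambda_\ell$. This is why a single factor of polynomial degree removes all the relevant poles. Put $m=32A^2$ and

$$
Q(\epsilon,\tau)=\prod_{|n_0|\le2m}\ \prod_{|n_1|\le A}\ \prod_{n_2=1}^{A}(n_0+n_1\epsilon+n_2\tau)^n .
$$

**Lemma 3.** The function $QJ$ is holomorphic and moderate for $|\epsilon|\le1$, $|\tau|\le30A$, $|\zeta|\le\rho$.

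*Proof.* By (6), each sector contributes $\int dt\,f(t)\prod_it_i^{\lambda_{\ell_i}-1}$ to (10). Here $f$ is $|\det(\ell_1,\dots,\ell_n)|\,\hat g^{-\beta}$ times the square bracket in (10).

The weights $\pi_a$ are monomials in $t$ divided by $\hat g$. The entries of $u$ and $\partial u/\partial X$ are polynomials of degree at most two in these weights. All degrees are polynomial and all coefficients are moderate. The first derivatives of $\hat g$, $\pi_a$ and $z_\zeta$ are therefore moderate within distance $1$ of the cube, as long as $|\hat g|\ge\frac12$ and $\sum|\pi_a|\le2$.

It follows that there is a $\delta>0$, with $1/\delta$ moderate, such that

$$
{\rm Re}\,\hat g\ge\tfrac12,\qquad\sum_a|\pi_a|\le2,\qquad\psi(z_\zeta)\ge2\rho
$$

at all complex $t$ within distance $\delta$ of the cube. There $f$ is holomorphic and moderate. By Cauchy's inequalities, its derivatives of polynomial order are moderate on the cube.

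In each variable we now integrate by parts $m+1$ times:

$$
\prod_{i=0}^m(\lambda+i)\int_0^1\!dt\,t^{\lambda-1}f
=\sum_{i=0}^m(-1)^if^{(i)}(1)\prod_{i'=i+1}^m(\lambda+i')-(-1)^m\!\int_0^1\!dt\,t^{\lambda+m}f^{(m+1)} .
$$

In the stated domain $|\lambda|\le2A+30A^2\le m$. The $n$-fold application therefore produces $(m+2)^n$ terms, each holomorphic and moderate.

For one variable, the factors on the left are distinct linear factors of $Q$. Their product over the $n$ variables thus divides $Q$, and the quotient is moderate. Summing over the sectors completes the proof. ∎

### D. Extrapolation

Let $f$ be holomorphic with $|f|\le M$ on the disc $|z-z_*|\le4|z_*|$. Interpolate it at the $K$ points where $y=2(z-z_*)/z_*$ is a $K$-th root of unity. If $f=\sum f_iy^i$, then $|f_i|\le M8^{-i}$ and the interpolant is $\sum f_iy^{\,i\bmod K}$.

Errors of size $\delta$ in the samples change each coefficient of the interpolant by at most $\delta$. For $|z|\le|z_*|$ we have $|y|\le4$, so the total error there is at most

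$$
4M\,2^{-K}+4^K\delta . \tag{12}
$$

We apply this to $QJ$ twice. We first use $3K$ points in $\zeta$, with $z_*=i\rho/5$, and then $K$ points in $\tau$, with $z_*=6A$. Both discs lie in the domain of Lemma 3. The result is $QJ$ at $\zeta=0$ and any $|\tau|\le1$, with error at most $8M2^{-K}+4^{4K}\delta$. All samples satisfy

$$
{\rm Re}\,\tau\ge3A,\qquad{\rm Im}\,\zeta\ge\rho/10 , \tag{13}
$$

so each is a convergent integral (3) over the real contour.

It remains to extract $c_j$. Put $\epsilon_0=1/(8A)$ and $\tau_0=\epsilon_0/(8A)$, and consider the annuli

$$
\epsilon_0/2\le|\epsilon|\le2\epsilon_0,\qquad\tau_0/2\le|\tau|\le2\tau_0 .
$$

There a linear factor of $Q$ has modulus at least $\frac12$ if $n_0\ne0$. Its modulus is at least $\epsilon_0/4$ if $n_0=0\ne n_1$, and at least $\tau_0/2$ otherwise. So $1/Q$ is moderate on the annuli, and so is the Gamma function prefactor in (1). Hence $I$ is holomorphic and moderate there.

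For $\epsilon$ in its annulus, the only possible pole with $|\tau|\le2\tau_0$ is at $\tau=0$. The only possible pole of the coefficient of $\tau^0$ with $|\epsilon|\le2\epsilon_0$ is at $\epsilon=0$. Thus $c_j$ is the Laurent coefficient of $\epsilon^j\tau^0$ on the annuli.

We compute it by averaging $\epsilon^{-j}I$ over $K\times K$ equally spaced points with $|\epsilon|=\epsilon_0$ and $|\tau|=\tau_0$. By Cauchy's inequalities the error is at most

$$
M\epsilon_0^{-j}\sum_{(i,i')\ne(0,0)}2^{-|j+iK|-|i'|K},
$$

which is a moderate multiple of $2^{-K}$.

A polynomial $K$ therefore suffices. The theorem is reduced to computing polynomially many integrals in the region (13), each to polynomially many digits.

## IV. Representations for tensor integrals

Consider a numerator $q_{e_1}^{\mu_1}\cdots q_{e_R}^{\mu_R}$. We add the endpoints of these edges to $W$, with zero external momentum. This leaves $G$, $H$ and $\kappa$ unchanged.

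For $V\subset W$, let $\Phi_V$ be the sum of $x^{\bar Y}$ over the two-forests whose black tree meets $W$ in $V$. In the recursion of Lemma 1, each $\Phi_V$ is a non-negative linear form in the root vector. For functions $\phi,\phi'$ on $W$ with zero sum, define

$$
\langle\phi,\phi'\rangle=\frac1U\sum_V\phi(V)\phi'(V)\,\Phi_V,\qquad\phi(V)=\sum_{v\in V}\phi(v).
$$

By the matrix-tree theorem [22], this is the bilinear form of the inverse Laplacian with conductances $1/x_e$.

Let $\chi_e$ equal $1$ at the initial vertex of $e$, $-1$ at its final vertex, and $0$ elsewhere. At fixed Schwinger parameters the loop integration is Gaussian. The mean of $q_e^\mu$ and the covariance of $q_e^\mu$ with $q_f^{\mu'}$ are

$$
\frac{\langle\chi_e,p^\mu\rangle}{x_e}\qquad\text{and}\qquad-\frac{g^{\mu\mu'}}2\Big(\frac{\delta_{ef}}{x_e}-\frac{\langle\chi_e,\chi_f\rangle}{x_ex_f}\Big),
$$

where $p(v)$ is the external momentum entering at $v$.

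By Wick's theorem, the coefficient of each Lorentz structure is a linear combination of insertions $x^{-\xi}U^{-R'}\mathcal N$. Here $\mathcal N$ is a product of $R'\le R$ polynomials $\Phi_V$, and $x^\xi$ has degree at most $R$. Integrating over the overall scale of $x$, as in the derivation of (1), shows that such an insertion gives

$$
\frac{\Gamma(\beta')}{\Gamma(\beta'-\omega)\prod_e\Gamma(\nu_e)}\int dX\,x^{\nu-\xi}\,\mathcal N\,(G-i0)^{-\beta'}, \tag{14}
$$

with $\beta'=\beta+R'$ and $\omega=\sum_e(\nu_e-\xi_e)+(L+1)R'-L\beta'$.

For the purpose of the estimates we may expand $\mathcal N$ in monomials. The integral in (14) is then a moderate sum of scalar integrals $J$, with $\nu_e$ and $\beta$ shifted by integers of modulus at most $R$. Section III applies after increasing $A$ by $2nHR$.

The next section evaluates (14) with $\mathcal N$ kept in factorized form. The theorem therefore holds for tensors of rank $R$, with $w$ given by the bound of Lemma 1 for $N+2R$ vertices.

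## V. Numerical evaluation

We must compute $\int dX\,x^\nu\mathcal NG_\zeta^{-\beta}$ in the region (13), where $\mathcal N=1$ for a scalar integral. Put $\eta={\rm Im}\,\zeta$, so that $1/\eta$ is polynomial. We use two standard estimates.

* **Trapezoidal rule** ([23], Theorem 5.1). Suppose that $f$ is analytic and tends to zero uniformly at infinity in $|{\rm Im}\,z|<a$, and that $\int|f|\le M$ along every horizontal line in this strip. Then the rule with step $h$ has error at most $2M/(e^{2\pi a/h}-1)$.
* **Chebyshev interpolation** ([24], Theorems 8.2 and 15.2). Suppose that $f$ is analytic with $|f|\le M$ inside the ellipse with foci $\pm1$ whose semi-axes sum to $\varrho$. Then its interpolant of degree $q$ has error at most $4M\varrho^{-q}/(\varrho-1)$ on $[-1,1]$. On this interval the absolute values of the Lagrange polynomials sum to at most $\Lambda=1+\log(q+1)$.

We first replace the integral by a lattice sum. For real $X$ we have ${\rm Im}\,G_\zeta=-\eta\hat G$ and $|G_\zeta|\le2\hat G$. The degree in each $x_e$ is at most two. Giving one $X_e$ an imaginary part of at most $\eta/8$ therefore changes $G_\zeta$ by at most $\eta\hat G/2$. The integrand stays holomorphic and obeys a bound of the form (7).

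We apply the trapezoidal rule with $h\le\eta/2$ to one variable at a time, and discard the points with some $|X_e|>\Xi$. The error is at most

$$
M\big(e^{-\pi\eta/(4h)}+e^{-\Xi/(nH)}\big). \tag{15}
$$

Polynomial values of $1/h$ and $\Xi$ give the required accuracy.

The lattice still has exponentially many points, and we sum over them with the recursion. Its coefficients are moderate non-negative integers, and no entry vanishes identically. There is thus a polynomial $C_0$ such that $y=\log v_\alpha$ lies in the box $|y_i|\le\Xi_\alpha$, where

$$
\Xi_{\rm leaf}=2\Xi+C_0,\qquad\Xi_\alpha=\Xi_{\alpha'}+\Xi_{\alpha''}+C_0 .
$$

This remains true for arbitrary vectors in the boxes of the two children. The sizes of the boxes add, so all $\Xi_\alpha$ are polynomial.

The algorithm attaches a list of weighted points to each node.

1. At the leaf $e$, list the vectors $v_e$ for the lattice values of $X_e$, with weights $h\,e^{\nu_eX_e}$.
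2. At any other node, apply the bilinear map to every pair of points from the two children, and multiply their weights.
3. Distribute each of these weights over the product Chebyshev grid of degree $q$ in the box, using the values of the Lagrange polynomials at $y=\log v_\alpha$. The new list has at most $(q+1)^w$ points.
4. At the root, form the weighted sum of $\mathcal NG_\zeta^{-\beta}$.

To estimate the error, consider at any stage the lists which have not yet been used by a parent. Choose one point from each of them, complete the recursion exactly, and multiply $\mathcal NG_\zeta^{-\beta}$ by the weights. Let $\Sigma$ be the sum over all choices. Initially $\Sigma$ is the lattice sum, and at the end it is the output.

Step 2 leaves $\Sigma$ unchanged. For each choice of points from the other lists, step 3 replaces $\mathcal NG_\zeta^{-\beta}$, as a function of $y=\log v_\alpha$, by its interpolant.

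Positivity is essential here. All the chosen points have positive entries, so

$$
G_\zeta=\sum_i\big[(1-\zeta)\gamma_i^+-(1+\zeta)\gamma_i^-\big]e^{y_i},\qquad\hat G=\sum_i(\gamma_i^++\gamma_i^-)e^{y_i},\qquad\gamma_i^\pm\ge0 . \tag{16}
$$

Whatever the values of $\gamma_i^\pm$, the condition $|{\rm Im}\,y_i|\le\eta/4$ implies

$$
{\rm Im}\,G_\zeta(y)\le-\tfrac12\eta\,\hat G({\rm Re}\,y).
$$

The function is therefore holomorphic in a strip whose width does not depend on the rest of the graph. It is moderate there for $|{\rm Re}\,y_i|\le\Xi_\alpha+1$, because $\hat G$, $1/\hat G$ and the factors of $\mathcal N$ are moderate. This set contains the rescaled ellipses with $\varrho=1+\eta/(4\Xi_{\rm root})$.

We interpolate in one coordinate at a time, which multiplies the one-dimensional error bound by at most $w\Lambda^{w-1}$. The product over all lists of the sums of absolute weights is initially moderate. Each use of step 3 multiplies it by at most $\Lambda^w$. The total error of the $n-1$ interpolations is therefore at most

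$$
M\,\Lambda^{wn}\Big(1+\frac{\eta}{4\Xi_{\rm root}}\Big)^{-q}, \tag{17}
$$

with $M$ independent of $q$. Since $\Lambda$ grows only logarithmically, a polynomial $q$ gives the required accuracy.

Each list has $S^{O(w)}$ points, so the whole computation takes $S^{O(w)}$ operations. These are arithmetic operations and evaluations of exponentials, logarithms and the Gamma functions in (1).

Finally, a rounding error in a weight, a Lagrange polynomial or a function value is multiplied by at most a moderate factor, by the bounds just used and by (12). The number of operations is itself moderate. Polynomially many working digits therefore suffice, and the theorem is proved. ∎

## VI. Results

For a fixed graph at a kinematic point where (5) holds, $w$, $H$ and $\kappa$ are constants. The cost is then polynomial in $D$ and $|j|$, for any topology and any masses.

For a bound polynomial in the loop order we must control $H$ and $\kappa$ along a family of graphs. We do this now, with $\sigma=0$. In this section "polynomial time" means polynomial in $n$, $B$, $\max|\nu_e^0|$, $|j|$ and $D$. The treewidth, the number of legs and the tensor rank are held fixed.

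### A. Bounds on the condition numbers

**Lemma 4.** One can take $H=1$ in each of the following cases.

(a) The masses are arbitrary, and every non-empty proper subset of $W$ carries a momentum with non-zero square.

(b) The propagators are massless, and there are sets $W_1,W_2\subset W$ with the following property. A two-forest has $P_Y^2=0$ exactly when the external vertices in one of its trees form a subset, possibly empty, of $W_1$ or of $W_2$.

*Proof.* Case (a) is the known generic situation [25], and we recall the argument. Up to constant factors, $\hat G/U$ is the largest of $1$, the $x_e$ of massive edges, and the effective resistances between external vertices. Each resistance is within a factor $n$ of the minimum, over connecting paths, of the largest $x_e$ on the path.

Once the ordering of $1,x_1,\dots,x_n$ is fixed, both this maximum and $U$ are comparable to single monomials. The chambers cut out by $X_e=X_f$ and $X_e=0$ therefore refine the normal fan of $\mathcal P$. Their rays have entries $0,\pm1$.

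For (b), let $\phi_i$ be a generic function with zero sum supported on $W\setminus W_i$, for $i=1,2$. Then $\phi_i(V)=0$ exactly when $V$ or $W\setminus V$ lies in $W_i$. As in [26], consider the matroid of the incidence vectors $\chi_e$ together with one additional vector $\phi_i$. Its bases are the spanning trees, and the two-forests with $\phi_i(V)\neq0$ completed by the additional element. The monomials of $\hat G$ thus correspond exactly to the common bases of the two matroids.

By Edmonds' theorem [27], the convex hull of the common bases is the intersection of the two base polytopes. It is described by $y\ge0$, by upper bounds on sums of $y$ over subsets, and by an equation fixing the total sum. We eliminate the additional coordinate with this equation and put $a_e=1-y_e$. The resulting inequalities describe $\mathcal P$ and have coefficients $0,\pm1$. ∎

Case (b) covers planar massless graphs with legs at distinct vertices of the outer face, provided that $N$ is even or one leg is off-shell. We assume that the only vanishing invariants of consecutive legs are the squares of the lightlike legs. Each tree of a two-forest contains consecutive legs. It therefore suffices to distribute the lightlike legs over $W_1$ and $W_2$ so that neighbours lie in different sets.

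**Lemma 5.** Put $\hat F=\hat G-U$. If, for some $C\ge1$ and all positive $x$,

$$
\hat F\le C\Big(|F|+\sum_e|x_e\partial_eF|\Big), \tag{18}
$$

then one can take $\kappa=1/(6Cn^2)$.

*Proof.* Let $\mathcal M=\hat G\max(|g|,\|u\|)$. Homogeneity gives $F=(\sum_ex_e\partial_e-L)G$. Hence $|F|\le(2n-1)\mathcal M$ and $U=G-F\le2n\mathcal M$. Next,

$$
\sum_e|x_e\partial_eF|\le n\mathcal M+LU\le2n^2\mathcal M .
$$

Inserting these bounds in (18) gives $\hat G\le6Cn^2\mathcal M$. ∎

### B. Ladder boxes

Consider the massless ladder with $L+1$ rungs, for which $n=3L+1$ and $k=2$. Legs 1 and 2 enter at the ends of the first rung, and $s=(p_1+p_2)^2$. Let $s$ and $t$ be non-zero, and let each $p_i^2$ either vanish or have the sign of $s$. Lemma 4(b) gives $H=1$.

The only two-forest that carries $t$ consists of the two rails, so $\Phi_t$ is the product of the rung parameters. Write $F=-t\Phi_t+F'$. The coefficients of $F'$ have a common sign, and each of its monomials contains a rail parameter. Therefore

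$$
|F'|\le\sum_{e\in\text{rails}}|x_e\partial_eF|,\qquad\hat F=|t|\Phi_t+|F'|\le|F|+2|F'| .
$$

Lemma 5 applies with $C=2$ and gives $\kappa=1/(12n^2)$, uniformly in the invariants.

**Corollary 1.** In these kinematics, every coefficient of the $\epsilon$-expansion of the $L$-loop ladder box is computable in polynomial time.

This includes $s$-channel scattering with any number of timelike off-shell legs, and the decay of one off-shell leg. It extends the planar double and triple boxes of [1], in the regions considered there, to every loop order. For on-shell legs the recursion (4) gives $w=6$.

### C. Massless decays and form factors

Suppose that one timelike leg decays into lightlike legs, no two of which are collinear. Then every $P_Y^2$ is non-negative. For massless propagators $\hat F=|F|$, and (18) holds with $C=1$.

For planar graphs, Lemma 4(b) applies as explained above. If there are only two lightlike legs, it applies to non-planar graphs as well, with $W_1$ and $W_2$ each consisting of one of these legs.

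**Corollary 2.** At bounded treewidth, planar massless decay integrals, and massless form factor integrals with two lightlike legs whether planar or not, are computable in polynomial time in the physical region.

### D. Self-energies with arbitrary masses

Let $N=2$ and $p^2=s\neq0$. Lemma 4(a) gives $H=1$. For $s<0$ we have $\kappa=1$.

For $s>0$, consider the cuts which divide the graph into two connected pieces, each with one external vertex. Let $\Delta$ be the distance from $\sqrt s$ to the nearest normal threshold $\sum_{e\in\rm cut}m_e$, and assume that $\Delta>0$.

Send a unit current between the external vertices, through resistances $x_e$. Let $i_e$ be the current in the edge $e$ and $\mathcal R$ the total resistance. Then

$$
\frac FU=\sum_em_e^2x_e-s\mathcal R,\qquad\frac{\partial\mathcal R}{\partial x_e}=i_e^2 .
$$

The potential ranges over an interval of length $\mathcal R$, and the edge $e$ spans a subinterval of length $x_e|i_e|$. The edges that cross a generic level $\varphi$ carry total current one. By the maximum principle they form a cut of the above kind. Consequently

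$$
\begin{aligned}
\sum_e\Big|x_e\partial_e\frac FU\Big|&=\sum_ex_e|m_e^2-si_e^2|\;\ge\;\sqrt s\sum_ex_e|i_e|\,\big|m_e-\sqrt s\,|i_e|\big|\\
&=\sqrt s\int_0^{\mathcal R}d\varphi\sum_{e\in{\rm cut}(\varphi)}\big|m_e-\sqrt s\,|i_e|\big|\;\ge\;\sqrt s\,\Delta\,\mathcal R .
\end{aligned}
$$

After multiplication by $U$, the left-hand side is at most $\sum_e|x_e\partial_eF|+L|F|$. Since $\hat F\le|F|+2sU\mathcal R$, condition (18) holds with $C=1+2n\sqrt s/\Delta$.

**Corollary 3.** At bounded treewidth, self-energy integrals with arbitrary real masses are computable in polynomial time for $s<0$. For $s>0$ the time is also polynomial in $\sqrt s/\Delta$.

The energy may lie above any number of thresholds. These integrals belong to the massive Minkowskian case which was left open in [1].

## VII. Conclusions and Outlook

We have shown that the $\epsilon$-expansion of a loop integral can be computed to $D$ digits in $S^{O(w)}$ operations, with a guaranteed error. Endpoint divergences, open thresholds and tensor numerators of fixed rank are all compatible with a cost polynomial in the number of loops. For ladder boxes, and for the form factor, decay and self-energy integrals of Section VI, all the required estimates have been proved.

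The result has three limitations.

* **The exponent is large.** A direct implementation of Section V uses of order $q^{3w}$ operations per node, and the general bound on $w$ grows quickly with the treewidth. We do not claim that the algorithm is faster than existing programs at the loop orders they can reach.
* **Condition (5) excludes pinches.** These include points exactly on a threshold, and the pinches which certain non-planar massless graphs have throughout their scattering region [28].
* **Other families need their own estimates.** Outside Section VI, a bound polynomial in the loop order requires polynomial bounds on $H$ and $1/\kappa$. We have not proved these in general.

The most useful next step would be to lower the exponent. For a scalar integral, the function interpolated in Section V depends on the vector $v_\alpha$ only through the single linear form (16). A product grid makes no use of this structure, and lists of points adapted to it may be much shorter.
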